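\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Adiabatic Theorem\\ without a Gap Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the gapless adiabatic theorem of Avron and
Elgart. The commutator equation is solved approximately at one instant, and
the solution is then held constant at nearby times. The proof rests on two
facts: the range of a self-adjoint operator is dense in the orthogonal
complement of its kernel, and the unit interval is compact. Neither the
Hamiltonian nor its eigenvalues are differentiated. The same argument covers
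unbounded Hamiltonians and eigenvalue crossings.
\end{abstract}

\section{Introduction and Motivation}

A quantum system that starts in a bound state and is driven slowly stays close
to the instantaneous bound state. The classical proofs \cite{bf,kato} divide
by the distance from the eigenvalue to the rest of the spectrum. Avron and
Elgart \cite{ae} showed that this distance may be zero, provided the spectral
projection $P(s)$ has finite rank and varies smoothly. Their theorem therefore
applies to eigenvalues at a threshold, such as the ground state of an atom
coupled to radiation. Our purpose is to give it a simpler proof.

Avron and Elgart liken their result to the Riemann--Lebesgue lemma. That lemma
has two textbook proofs. In one, the integrand is approximated by a smooth
function, and one integrates by parts. In the other, it is approximated by a
step function, and one integrates exactly. The proof in \cite{ae} and its
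later simplifications are of the first kind. They write the term that causes
transitions as a commutator $[H(s),X(s)]$ plus a small error, and they need
$X(s)$ to be differentiable. This is why $X(s)$ is given by a formula, and
much of the work goes into differentiating the formula and estimating the
result.

We give a proof of the second kind, in which $X(s)$ is a step function. Then
$X$ needs no formula and no bound. It only has to exist at each single time,
and that is a matter of elementary Hilbert space geometry.

It may seem that nothing can be held constant over an interval whose physical
duration tends to infinity. Indeed, if $\tau$ is the adiabatic time scale,
replacing $H(s)$ by $H(r)$ in the dynamics costs an error of order
$\tau|s-r|^2$. But we freeze only $X$. The Heisenberg equation for a constant
$X$ holds exactly with the true Hamiltonian, and the error we make,
$[H(s)-H(r),X]$, does not involve $\tau$.

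\section{Formulation of the Problem and the Main Result}

Let $H(s)$, $s\in[0,1]$, be self-adjoint operators on a Hilbert space. In the
scaled time $s$, the evolution is the unitary solution of
\begin{equation}\label{schrod}
i\,\dot U_\tau(s)=\tau H(s)\,U_\tau(s),\qquad U_\tau(0)=1 .
\end{equation}
For bounded, norm continuous $H(s)$ it is given by the Dyson series. A
\emph{spectral projection} of $H(s)$ is an operator $\chi_S(H(s))$ with
$S\subset\mathbb R$ a Borel set. The set $S$ may depend on $s$ in any way.

\begin{theorem}\label{main}
Let $H(s)$ be bounded and norm continuous. Let $P(s)$ be a finite rank
spectral projection of $H(s)$ that is continuously differentiable in norm.
Then
\begin{equation}\label{claim}
\lim_{\tau\to\infty}\ \sup_{s\in[0,1]}
\big\|U_\tau^\dagger(s)P(s)U_\tau(s)-P(0)\big\|=0 .
\end{equation}
In particular, if $\psi\in\Range P(0)$ is a unit vector, then
$\dist\big(U_\tau(s)\psi,\Range P(s)\big)\to0$, uniformly in $s$ and $\psi$.
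\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{ae}, where $H$ and $P$ are assumed smooth.
The extensions in \cite[Sect.~5]{ae} to unbounded Hamiltonians and to
crossings are proved in Sect.~\ref{fine} below.
\end{remark}

\begin{remark}
The proof in \cite{ae} is written for a single eigenvalue, shifted to zero. We
make no such reduction. The range of $P(s)$ may carry several eigenvalues,
which may meet one another. They are never followed as functions of $s$.
\end{remark}

\section{A Panorama of Earlier Proofs}

We recall the existing approaches, to identify what we borrow and what we are
able to omit.

\subsection{Proofs by a Commutator Equation}

The method goes back to Kato \cite{kato}; see also \cite{asy}. Its approximate
form, which is our starting point, is due to Avron and Elgart \cite{ae}. They
construct $X(s)$ with a Gaussian cutoff, bound $\dot X(s)$ by Fourier
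transformation and Duhamel's formula, and control the error with spectral
measures. The theorem follows by comparing $U_\tau$ with an adiabatic
evolution.

The closest work is the simplification by Teufel \cite{teufel}, who replaces
the cutoff by the resolvent at a small distance $\delta$ from the eigenvalue.
One still differentiates the resolvent, the eigenvalue and $\dot P$,
integrates by parts, and takes $\delta\to0$ by dominated convergence. A remark
of Elgart reported there reduces the regularity of $P$ from $C^2$ to $C^1$ by
a further approximation. Avron, Fraas, Graf and Grech \cite{afgg} and Schmid
\cite{schmid} carry the theory over to non-self-adjoint generators, which we
do not consider. The splitting of the space into a kernel and the closure of
a range, which we use in Lemma~\ref{instant}, is explicit in their work.

\subsection{Proofs by Weak Convergence}

Independently of \cite{ae}, Bornemann \cite{bornemann} proved an adiabatic
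theorem without a uniform gap. He extracts a weak-$*$ limit of the density
matrices, as trace class valued functions of time, and shows that the limit
commutes with the Hamiltonian. The treatment of crossings as a null set of
times comes from \cite{bornemann,teufel}.

\subsection{Proofs by Averaging}

Fishman and Soffer \cite{fs} also subdivide the time interval. They use about
$\sqrt\tau$ pieces, compare the dynamics with that of a piecewise constant
Hamiltonian, and prove a uniform ergodic theorem. They treat the point and
continuous spectra separately, and assume that the other eigenvalues stay away
from the one being followed. Our subdivision does not depend on $\tau$, and we
never change the Hamiltonian.

The device of approximating by terms whose time integrals telescope is old: it
is the one in Riesz's proof of the mean ergodic theorem \cite{riesz}. Our
contribution is to combine it with a step function $X$. This removes the
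regularized resolvent, all estimates on $X$ and $\dot X$, the integration by
parts and the auxiliary evolution. No weak limit or ergodic theorem takes
their place.

\section{The Adiabatic Theorem and a Frozen Commutator}\label{proof}

This section is the complete proof of Theorem~\ref{main}. Differentiating
$P^2=P$ gives the familiar identities
\begin{equation}\label{off}
\dot P=\dot PP+P\dot P,\qquad P\dot PP=0 .
\end{equation}
The first lemma concerns a single time.

\begin{lemma}\label{instant}
For every $r\in[0,1]$ and $\eps>0$ there is a finite rank operator $X$ with
$\|\dot P(r)P(r)-[H(r),X]\|<\eps$.
\end{lemma}

\begin{proof}
We drop the argument $r$. The finite dimensional space $\Range P$ is invariant
under $H$, so it has an orthonormal basis $e_1,\dots,e_n$ with $He_j=E_je_j$.
Since $P=\chi_S(H)$ and $Pe_j=e_j$, we have $E_j\in S$, and so
$\ker(H-E_j)\subset\Range P$. By \eqref{off},
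\[
\dot Pe_j\in(\Range P)^\perp\subset\ker(H-E_j)^\perp
=\overline{\Range(H-E_j)} .
\]
Choose $g_j$ with $\|\dot Pe_j-(H-E_j)g_j\|<\eps/n$, and put
$X=\sum_j|g_j\rangle\langle e_j|$. Then
\[
\dot PP-[H,X]=\sum_j\big|\dot Pe_j-(H-E_j)g_j\big\rangle\big\langle e_j\big|
\]
has norm less than $\eps$.
\end{proof}

The second lemma is the analog of the Riemann--Lebesgue lemma.

\begin{lemma}\label{rl}
As $\tau\to\infty$, the operator
\[
F_\tau(s)=\int_0^s U_\tau^\dagger(t)\,\dot P(t)P(t)\,U_\tau(t)\,dt
\]
tends to zero in norm, uniformly in $s\in[0,1]$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. By continuity, the inequality of Lemma~\ref{instant} persists,
with the same $X$, in a neighborhood of $r$. Since $[0,1]$ is compact, we can
divide it into intervals $I_1,\dots,I_N$, each inside one such neighborhood.
This gives operators $X_1,\dots,X_N$, independent of $t$ and $\tau$, with
\begin{equation}\label{step}
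\big\|\dot P(t)P(t)-[H(t),X_k]\big\|\le\eps\qquad(t\in I_k).
\end{equation}
By \eqref{schrod},
\begin{equation}\label{heis}
U_\tau^\dagger\,[H,X_k]\,U_\tau
=\frac1{i\tau}\,\frac{d}{dt}\big(U_\tau^\dagger X_kU_\tau\big).
\end{equation}
Hence $I_k\cap[0,s]$ contributes at most $\eps|I_k|+2\|X_k\|/\tau$ to the norm
of $F_\tau(s)$, and
\begin{equation}\label{bound}
\sup_s\|F_\tau(s)\|\le\eps+\frac2\tau\sum_{k=1}^N\|X_k\| .
\end{equation}
Let $\tau\to\infty$, and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $P$ commutes with $H$,
\begin{equation}\label{heisP}
\frac{d}{dt}\big(U_\tau^\dagger PU_\tau\big)=U_\tau^\dagger\dot PU_\tau .
\end{equation}
Integrating and using \eqref{off}, we get
\begin{equation}\label{FF}
U_\tau^\dagger(s)P(s)U_\tau(s)-P(0)=F_\tau(s)+F_\tau^\dagger(s),
\end{equation}
so \eqref{claim} follows from Lemma~\ref{rl}. For $\psi\in\Range P(0)$ the
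distance in question is
$\|(1-P(s))U_\tau(s)\psi\|=\|(P(0)-U_\tau^\dagger(s)P(s)U_\tau(s))\psi\|$.
\end{proof}

In physical terms, \eqref{heis} is the rate of change of a bounded observable
per unit of physical time, and such a rate averages to zero over long times.
Lemma~\ref{instant} says that the coupling which causes transitions is, up to
a small error, a rate of this kind. With a gap, the equation for $g_j$ can be
solved exactly. Without one it can be solved approximately, and that is
enough.

\section{Fine Print}\label{fine}

We now allow unbounded Hamiltonians and crossings, and then compare $U_\tau$
with the adiabatic evolution. None of this is needed for Theorem~\ref{main}.

\subsection{Unbounded Hamiltonians}

We use the following hypothesis.
\begin{itemize}
\item[(H)] The $H(s)$ are self-adjoint on a common domain $D$, and
$s\mapsto H(s)f$ is continuous for each $f\in D$. The evolution exists: there
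are unitaries $U_\tau(s)$ with $U_\tau(0)=1$ and $U_\tau(s)D\subset D$ such
that, for $f\in D$, the vector $U_\tau(s)f$ is $C^1$ in $s$ and satisfies
\eqref{schrod}.
\end{itemize}

\begin{theorem}\label{unbounded}
Theorem~\ref{main} remains true if its assumption on $H(s)$ is replaced by
{\rm(H)}.
\end{theorem}

\begin{proof}
We check the domains in Sect.~\ref{proof}. A spectral projection satisfies
$PD\subset D$, and $PD$ is dense in the finite dimensional space $\Range P$.
Hence $\Range P\subset D$. The proof of Lemma~\ref{instant} now applies as
written, with $e_j,g_j\in D$. On $D$,
\[
[H(t),X]=\sum_j\Big(|H(t)g_j\rangle\langle e_j|
-|g_j\rangle\langle H(t)e_j|\Big).
\]
The right side is bounded and norm continuous in $t$, which gives
\eqref{step}. Equations \eqref{heis} and \eqref{heisP} hold for matrix
elements between vectors of $D$. Their integrated forms involve only bounded
operators, so they extend to all vectors. The rest is unchanged.
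\end{proof}

This covers the admissible families of \cite[Sect.~5.1]{ae}. These are
semibounded, have a common domain $D$, and have a differentiable resolvent
$R(s)=(H(s)-i)^{-1}$ with $\dot R$ and $H\dot R$ bounded. As in \cite{ae}, the
bounds are understood to be uniform in $s$, and the existence of the evolution
is taken from \cite[Theorem X.70]{rs}.

To check the continuity in (H), write $\dot R=RB$, where $B=(H-i)\dot R$ has
norm at most some $M$. For fixed $t$ and $v\in D$, the vector
$y(s)=R^\dagger(s)(H(t)+i)v$ satisfies $\dot y=B^\dagger y$ and $y(t)=v$.
Gronwall's inequality gives $\|y(s)-v\|\le(e^{M|t-s|}-1)\|v\|$. For $f\in D$
we have
$\langle v,(H(t)-H(s))f\rangle=\langle y(s)-v,(H(s)-i)f\rangle$. Therefore
\[
\|(H(t)-H(s))f\|\le\big(e^{M|t-s|}-1\big)\,\|(H(s)-i)f\| ,
\]
which tends to zero as $t\to s$.

\subsection{Piecewise Differentiability and Crossings}

At a crossing, the continuation of $P(s)$ is no longer a spectral projection.
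As in Kato's argument \cite{kato}, such times can be discarded.

\begin{theorem}\label{crossing}
Assume {\rm(H)}. Let $P(s)$ be a norm continuous family of finite rank
orthogonal projections that is $C^1$ outside a finite set, with
$\int_0^1\|\dot P\|\,ds<\infty$. If $P(s)$ is a spectral projection of $H(s)$
for almost every $s$, then the conclusions of Theorem~\ref{main} hold.
\end{theorem}

\begin{proof}
The times at which $P$ fails to be spectral or $C^1$ form a null set. Enclose
it in a relatively open set $Z\subset[0,1]$ with $\int_Z\|\dot P\|<\eps$. In
the proof of Lemma~\ref{rl}, cover $[0,1]$ by $Z$ and by the neighborhoods of
the points $r\notin Z$. The intervals $I_k$ that lie in $Z$ contribute at most
$\eps$ altogether, and the others are treated as before. So \eqref{bound}
holds with $2\eps$ in place of $\eps$.

The matrix elements of $U_\tau^\dagger PU_\tau$ between vectors of $D$ are
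continuous, and are $C^1$ outside a finite set. They satisfy \eqref{heisP}
almost everywhere, with an integrable right side. Hence \eqref{FF} holds too.
\end{proof}

This includes the case treated in \cite[Sect.~5.2]{ae}, where $P$ is
continuous and piecewise twice differentiable. We take ``piecewise'' in its
usual sense, with one-sided derivatives at the break points, so that $\dot P$
is bounded.

\subsection{The Adiabatic Evolution}

The proof in \cite{ae} also identifies the motion inside $\Range P(s)$,
including the geometric phase. This too follows from Lemma~\ref{rl}. The
adiabatic evolution $U_A$ is generated by $\tau H+i[\dot P,P]$. In the
interaction picture, $U_A=U_\tau W$, where $W$ is the unitary solution of
\[
\dot W=KW,\qquad W(0)=1,\qquad K=U_\tau^\dagger[\dot P,P]U_\tau .
\]
For unbounded $H$ we take this as the definition of $U_A$.

\begin{corollary}
Under the hypotheses of any of the three theorems,
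$\sup_s\|U_A(s)-U_\tau(s)\|\to0$ as $\tau\to\infty$.
\end{corollary}

\begin{proof}
We have $K=\dot G$ with $G=F_\tau-F_\tau^\dagger$. The standard integration by
parts (cf.\ \cite{asy,fs}) gives $W(s)-1=G(s)W(s)-\int_0^sGKW\,dt$. Since
$\|K\|\le2\|\dot P\|$,
\[
\|U_A(s)-U_\tau(s)\|=\|W(s)-1\|
\le2\Big(1+2\int_0^1\|\dot P\|\,dt\Big)\sup_t\|F_\tau(t)\| .\qedhere
\]
\end{proof}

\section{The Rate of Approach}

Like the theorem of Avron and Elgart, Theorem~\ref{main} asserts no rate. With
more information, \eqref{bound} supplies one. In the setting of
Theorem~\ref{main}, choose a basis $e_j(r)$ at each time as in
Lemma~\ref{instant}. Following Teufel \cite{teufel}, take
\[
g_j(r)=\big(H(r)-E_j(r)-i\delta\big)^{-1}\dot P(r)e_j(r),\qquad
\eta(\delta)=\sup_r\sum_j\delta\,\|g_j(r)\| .
\]

\begin{corollary}
If $H$ and $\dot PP$ are Lipschitz in norm with constant $L$, then for
$\tau\ge1$,
\[
\sup_s\|F_\tau(s)\|\le(5+2L)\,\eta(\tau^{-1/2})+L\tau^{-1/2}.
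\]
\end{corollary}

\begin{proof}
Let $\delta=\tau^{-1/2}$ and $\eta=\eta(\delta)$. Since
$\dot Pe_j-(H-E_j)g_j=-i\delta g_j$, the operator $X$ of Lemma~\ref{instant}
has error at most $\eta$ and norm at most $\eta/\delta$. Divide $[0,1]$ into
$N=\lceil1/\delta\rceil\le2/\delta$ equal intervals, and freeze $X$ at the
left end of each. Then \eqref{step} holds with $\eps=\eta+L\delta+2L\eta$, and
the second term in \eqref{bound} is at most $4\eta$.
\end{proof}

This is where step functions have a cost. With a gap, $\eta(\delta)=O(\delta)$,
and the corollary gives $\tau^{-1/2}$, whereas a differentiable $X(s)$ gives
$\tau^{-1}$. For sharp rates, the constructions of \cite{kato} and
\cite[Sect.~6]{ae} remain the appropriate tools.

\end{document}
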